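\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tg}{\tilde g}
\newcommand{\tl}{\tilde\lambda}
\begin{document}
\begin{frontmatter}

\title{Screening and charge unbinding in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the four-derivative sine-Gordon model on the four-dimensional lattice has no Berezinskii-Kosterlitz-Thouless (BKT) phase. Its propagator is bounded in momentum space at every frequency and every positive fugacity, and the same holds in all dimensions $d\ge3$ for any number of derivatives. We then show, by perturbative renormalization group, that an unbinding transition does occur if the marginal operator $(\partial\varphi)^4$ is included and the two-derivative term is tuned. The stiffness at the transition is $4/\pi^2$, but the critical behaviour is not of BKT type. The stiffness has no square-root cusp, and the characteristic length diverges as $\ln\xi\simeq\frac{3}{5|t|}\ln\frac1{|t|}$.
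\end{abstract}

\begin{keyword}
Topological phase transitions, Logarithmic gas, Correlation inequalities, Renormalization group.
\end{keyword}
\end{frontmatter}

\section{Introduction}

In the plane, charges with a logarithmic interaction are bound at low temperature and free at high temperature. The two regimes meet at the Berezinskii-Kosterlitz-Thouless (BKT) transition, with its essential singularity \cite{K74} and its universal jump of the stiffness \cite{NK}. The underlying balance of energy and entropy makes sense in any dimension. This raises the question: \emph{does a logarithmic gas unbind in four dimensions, and if so, in which universality class?}

Defenu, Trombettoni and Zappal\`a \cite{DTZ} proposed that it does so in the BKT manner. They studied a sine-Gordon model with kinetic term $(\Delta\varphi)^2$ by the functional renormalization group (RG). They found a line of fixed points ending at the frequency $\beta_c^2=64\pi^2$, obtained the exponent $\eta=1/32$, and conjectured a stiffness jump $4/\pi^2$. They also noticed that the kinetic coefficient flows in the direction opposite to that of $d=2$. Bontorno, Angilella and Zappal\`a \cite{BAZ} confirmed this sign and showed that it removes the BKT separatrix. They further showed that the relevant operator $(\partial\varphi)^2$ is generated. On the surface where this operator is tuned away, their flow has a single massless phase.

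A related question has been debated in $d=3$. RG arguments indicate that dipoles reduce the logarithm to a Coulomb potential, which is always screened \cite{K77,HS}, while simulations have been read as evidence of a transition \cite{KSN}. Rigorous screening results for the Coulomb interaction go back to Brydges \cite{Bry} and to G\"opfert and Mack \cite{GM}. For four derivatives, the strongest result known to us is due to Cipriani, Dan and Hazra \cite{CDH}. They prove that the integer-valued membrane model, which is the limit of infinite fugacity, has bounded one-site variance in $d=3,4$ at all temperatures. Their argument applies Ref.~\cite{GM} to the slopes, and so bounds the susceptibility of the slopes but not that of the field. The logarithmic sine-Gordon theory has also been constructed in finite volume at small frequency \cite{Vih}.

Here we obtain two results. The first is a theorem: the lattice model has finite susceptibility at all frequencies and all positive fugacities, for every $d\ge3$ and every number of derivatives. The second is a perturbative RG derivation. The operator $(\partial\varphi)^4$, absent from the flows of Refs.~\cite{DTZ,BAZ}, is marginal and is generated at the same order as $(\Delta\varphi)^2$. Its effect on the dimension of the charges is sixteen times larger and of opposite sign. Including it restores a transition, which belongs to a different class from BKT.

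Sec.~\ref{mic} states the theorem. Sec.~\ref{ft} gives the flow equations, and Sec.~\ref{unb} derives the universal properties of the transition. Sec.~\ref{concl} lists what remains open. The proof of the theorem and the calculation of the flow are in the appendices.

\section{The microscopic model}
\label{mic}

Let $\varphi$ be a real field on $\Z^d$ that vanishes outside a finite set $\Lambda$, with action
\begin{equation}
S[\varphi]=\tfrac12(\varphi,A\varphi)-g\sum_{x\in\Lambda}\cos\varphi_x .
\label{lat}
\end{equation}
The operator $A$ is translation invariant, with bounded, real and even symbol $A(p)$. We write $\hat p^2=\sum_\mu4\sin^2(p_\mu/2)$, $\varphi(f)=\sum_xf_x\varphi_x$ and $\|f\|^2=\sum_xf_x^2$. The lattice version of the model of Ref.~\cite{DTZ} has $d=4$ and $A=w\hat p^4$, with $w=\beta^{-2}$. Expanding in $g$ gives a gas of integer charges with interaction $A^{-1}$.

\begin{theorem}
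\label{main}
Let $d\ge3$, let $m\ge1$ be an integer, and let $w,g>0$. There is a finite $\chi=\chi(d,m,w,g)$ such that, whenever $A(p)\ge w\hat p^{2m}$,
\begin{equation}
\av{\varphi(f)^2}\le\chi\|f\|^2,\qquad
\av{\cos\varphi(f)}\ge e^{-\chi\|f\|^2/2}
\label{bound}
\end{equation}
for all $\Lambda$ and all real $f$. The same holds for the model with $\varphi_x\in2\pi\Z$.
\end{theorem}

The variance in Eq.~\eqref{bound} increases with $\Lambda$ (see \ref{cmp}). It therefore has a translation-invariant limit, and the infinite-volume propagator satisfies
\begin{equation}
G(p)\le\chi .
\end{equation}
In this sense the field always acquires a mass. In the normalization of Ref.~\cite{DTZ}, the stiffness in $d=4$ is ${\cal K}=[(2\pi)^4w]^{-1}$. Its renormalized value
\begin{equation}
{\cal K}_R=\lim_{p\to0}\frac{p^4G(p)}{(2\pi)^4}
\label{KR}
\end{equation}
thus vanishes on both sides of $\beta_c$. Test charges $\pm q$ are never confined, because
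\begin{equation}
\av{e^{iq(\varphi_x-\varphi_y)}}\ge e^{-\chi q^2}
\end{equation}
at all separations. The model has neither a jump of the stiffness nor a phase in which these correlations decay algebraically.

Tuning a two-derivative term, as in Ref.~\cite{BAZ}, cannot change this. For $A=w\hat p^4+Z\hat p^2$ with $Z\ge0$ the theorem applies. For $Z<0$ the symbol is negative at small $p$ while the cosine is bounded, so the partition function diverges for large $\Lambda$. The theorem also covers $A=w|\hat p|^d$. This includes the lattice logarithmic gas in $d=3$ and the models in $d=2m$ suggested in Ref.~\cite{DTZ}.

The proof is an induction on $m$, and it does not use Ref.~\cite{GM}. Suppose that the slopes have finite susceptibility. For $d\ge3$, the field then stays within a bounded variance of its average over a block of any size $L$. The block averages inherit the periodic potential, while their stiffness grows as $L^{d-2}$. A correlation inequality turns this observation into a comparison with an integer-valued model at very low temperature, which a contour argument controls.

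\section{Field theory study}
\label{ft}

By Theorem~\ref{main}, a massless phase requires a larger space of actions. We work in $d=4$ with a rotation-invariant cutoff $a$. We keep all relevant and marginal operators that are invariant under rotations, under $\varphi\to-\varphi$ and under $\varphi\to\varphi+2\pi$. Near $\beta_c$ this gives
\begin{equation}
S=\int d^4r\left\{\frac w2(\Delta\varphi)^2+\frac Z2(\partial\varphi)^2+\lambda(\partial\varphi)^4-g\cos\varphi\right\},
\label{act}
\end{equation}
where $(\partial\varphi)^4=(\partial_\mu\varphi\,\partial_\mu\varphi)^2$. For $\lambda>0$ the action is stable for either sign of $Z$. The theory with $g=0$ has been studied in Refs.~\cite{SSVZ,Hol}. A quartic gradient term has been considered together with cosines in the anisotropic $(2+1)$-dimensional Lifshitz theory \cite{Gri,HF}.

The free propagator is $-\kappa\ln r$, where
\begin{equation}
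\kappa=\frac1{8\pi^2w}=2\pi^2{\cal K}.
\end{equation}
The cosine is marginal at $\kappa=8$. We introduce the RG scale $\ell=\ln(a/a_0)$ and the couplings
\begin{equation}
\delta=\frac\kappa2-4,\qquad \tl=2\pi^2\kappa^4\lambda,\qquad \tg=\frac{2\pi^2}{\sqrt3}\,ga^4 .
\label{var}
\end{equation}
The only strongly relevant coupling is $Z$, which we tune to its critical value throughout. To second order in the couplings \eqref{var}, the calculation of \ref{flow} gives
\begin{align}
\partial_\ell\delta&=\tg^2,\label{f1}\\
\partial_\ell\tl&=-\tfrac58\tl^2-16\,\tg^2,\label{f2}\\
\partial_\ell\tg&=-(\delta+\tl)\,\tg .\label{f3}
\end{align}
To first order, the running dimension of $e^{iq\varphi}$ is
\begin{equation}
\Delta_q=q^2(4+\delta)+q^4\tl .
\label{dim}
\end{equation}

Setting $\tl=0$ by hand in Eqs.~\eqref{f1} and \eqref{f3} reproduces the reversed sign of Refs.~\cite{DTZ,BAZ}. The trajectories are then semicircles, and all end at $\delta>0$. Eq.~\eqref{f2} shows that this truncation is inconsistent already at order $\tg^2$. The quantity that decides whether charges proliferate is $\Delta_1=4+\delta+\tl$, and it obeys
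\begin{equation}
\partial_\ell\Delta_1=-15\,\tg^2-\tfrac58\tl^2 .
\label{mono}
\end{equation}
Dipoles therefore lower the dimension of a charge, as they do in two dimensions.

\section{Unbinding of the charges}
\label{unb}

Let $\tg>0$. If $\tl\le0$ at some scale, Eq.~\eqref{f2} drives $\tl$ to $-\infty$ at finite $\ell$. In particular, every trajectory that starts at $\tl=0$ runs away, consistently with Sec.~\ref{mic}. If $\Delta_1\le4$ at some scale, then $\tg$ never decreases again by Eq.~\eqref{mono}, and $\tl$ eventually turns negative.

A trajectory that stays weakly coupled thus has $\tl>0$ and $\delta+\tl>0$ at all scales. Eq.~\eqref{f2} then gives $\tl\to0$ and $\int\tg^2d\ell<\infty$. Hence $\delta$ tends to a limit $\delta_R\ge0$, and in the massless phase
\begin{equation}
{\cal K}_R=\frac{4+\delta_R}{\pi^2}\ \ge\ \frac4{\pi^2}.
\label{jump}
\end{equation}

To find the boundary of this phase, set $\rho=\tg^2/\tl^2$, $\sigma=\delta/\tl$ and $d\tau=\tl\,d\ell$. The flow reduces to a planar system,
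\begin{equation}
\partial_\tau\rho=2\rho\left(16\rho-\sigma-\tfrac38\right),\qquad
\partial_\tau\sigma=\rho+\sigma\left(\tfrac58+16\rho\right).
\label{plane}
\end{equation}
The origin is a saddle with eigenvalues $-3/4$ and $5/8$. Its unstable manifold is $\rho=0$, and its stable manifold is
\begin{equation}
\sigma=-\tfrac8{11}\rho+O(\rho^2),\qquad\text{that is,}\qquad
\delta\simeq-\frac{8\,\tg^2}{11\,\tl}.
\label{sep}
\end{equation}
Just above this surface, $\sigma$ turns positive while $16\rho<3/8$. From then on $\rho$ decreases, so the trajectory is massless with $\delta_R>0$. Just below it, $\sigma$ reaches $-1$, which means $\Delta_1=4$, and the trajectory runs away. Eq.~\eqref{sep} is therefore the unbinding surface for $\tg\ll\tl$. On it,
\begin{equation}
\tl\simeq\frac8{5\ell},\qquad \tg\propto\ell^{-8/5},\qquad \delta_R=0 .
\label{crit}
\end{equation}
The bound \eqref{jump} is saturated at the transition. This derives the value $4/\pi^2$ conjectured in Ref.~\cite{DTZ}.

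Eq.~\eqref{plane} has one other fixed point with $\rho>0$, at $\rho=(\sqrt{265}-5)/512$ and $\sigma=16\rho-3/8$. There all couplings decay as $1/\ell$, as at the BKT transition. The Jacobian at this point has positive trace and positive determinant, so reaching it takes one further tuning.

\paragraph{Stiffness} Displace the initial couplings slightly from the surface \eqref{sep}. To linear order, the change of $\ln\tg$ grows at most like $\ell$. Its feedback on $\delta$ is governed by $\int\ell\,\tg^2d\ell$, which converges by Eq.~\eqref{crit}. Hence $\delta(\ell)$ settles on a plateau $t$ that is linear in the displacement. On the massless side,
\begin{equation}
{\cal K}_R\simeq\frac{4+t}{\pi^2},\qquad t\to0^+ .
\label{lin}
\end{equation}
In $d=2$ the corresponding integral diverges, and the stiffness has a square-root cusp instead. Eq.~\eqref{lin} fixes the normalization of the reduced temperature $t$, which we extend linearly to $t<0$.

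\paragraph{Characteristic length} For $t<0$, and as long as $\rho\ll1$, Eqs.~\eqref{f2} and \eqref{f3} give
\begin{equation}
\tl\simeq\frac8{5\ell},\qquad \tg\propto\ell^{-8/5}e^{|t|\ell},\qquad
\rho\propto\ell^{-6/5}e^{2|t|\ell}.
\end{equation}
Thus $\rho$ reaches $1$ at a scale $\ell_1$ with $|t|\ell_1=\frac35\ln\ell_1+O(1)$. While $\rho$ is growing, $\tg$ changes $\ln\tl$ by $O(\tl(\ell_1)/|t|)=o(1)$ and changes $\delta$ by $O(\tl(\ell_1)^2/|t|)=o(|t|)$. The approximation therefore holds up to $\ell_1$.

At that scale $\tg\sim|t|/\ln(1/|t|)$ and $\Delta_1-4\simeq-|t|$. Since $\Delta_1$ decreases, $\tg$ reaches $|t|$ within a further interval $O(|t|^{-1}\ln\ln|t|^{-1})$. Eqs.~\eqref{f3} and \eqref{mono} then blow up within an interval $O(|t|^{-1})$. The length $\xi$ at which the couplings become of order one is therefore
\begin{equation}
\ln\frac\xi{a_0}=\frac3{5|t|}\left[\ln\frac1{|t|}+O\!\left(\ln\ln\frac1{|t|}\right)\right].
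\label{xi}
\end{equation}
This replaces the BKT law $\ln\xi\propto|t|^{-1/2}$. With $t$ normalized by Eq.~\eqref{lin}, the amplitude $3/5$ is universal.

\paragraph{Correlations} Take $|q|<1/2$, so that $e^{iq\varphi}$ cannot mix with a vertex operator of lower dimension. Along the fixed line, \ref{flow} gives $\tl\simeq\kappa_R^2/(40\ell)$, where $\kappa_R=2\pi^2{\cal K}_R$. Integrating $2\Delta_q$ up to $\ell=\ln r$, we find
\begin{equation}
\av{e^{iq\varphi(r)}e^{-iq\varphi(0)}}\propto r^{-\eta}\,(\ln r)^{-\eta^2/20},\qquad \eta=\kappa_Rq^2 .
\label{corr}
\end{equation}
The logarithm is present throughout the massless phase. At the transition $\eta=8q^2$. The value $1/32$ of Ref.~\cite{DTZ} corresponds to $q=1/16$, for which $q\varphi$ has the Gaussian weight assigned there to the phase field.

Higher orders do not affect Eqs.~\eqref{jump} and \eqref{lin}--\eqref{corr}. The line $\tl=\tg=0$ consists of exact fixed points, and $\tg$ enters the flow of $\delta$ and $\tl$ only through even powers. Cubic terms change the critical $\delta$ by $O(\ell^{-2})$. They change $\tl$ by a relative amount $O(|t|+\ell^{-1}\ln\ell)$, and $\partial_\ell\ln\tg$ by a further $O(\ell^{-2})$. All these corrections integrate to bounded quantities for $\ell\le\ell_1$.

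\section{Conclusions}
\label{concl}

We have proved that the lattice sine-Gordon model with higher derivatives is screened at all couplings in every dimension $d\ge3$. In four dimensions, an unbinding transition requires a positive quartic gradient coupling and a tuned two-derivative term. It then occurs at the renormalized frequency $\beta_c^2=64\pi^2$ and stiffness $4/\pi^2$, with the critical behaviour of Eqs.~\eqref{lin}--\eqref{corr}.

Several questions remain open. Theorem~\ref{main} bounds the susceptibility but does not give exponential decay of correlations. The results of Secs.~\ref{ft} and \ref{unb} are weak-coupling RG derivations and not a rigorous construction. They do not determine the state reached beyond the length $\xi$, which could be screened or spontaneously tilted. They also assume rotation invariance, whereas a hypercubic lattice allows further marginal operators. Finally, we have treated the sine-Gordon theory and its charge gas, and we make no claim about the frustrated XY Hamiltonian of Ref.~\cite{DTZ}.

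\appendix

\section{Comparison inequalities}
\label{cmp}

We use Ginibre's method of duplicate variables \cite{Gin}, in the spirit of Refs.~\cite{MMP,FP,RSD}. Other comparisons between cosine and Villain-type weights, based on dilution, appear in Refs.~\cite{DEG,Tom}.

A \emph{weight} is a bounded function $F\ge0$ on $\mathbb G=\R^{N_1}\times\Z^{N_2}$. Sums over real coordinates mean integrals. Each weight below is invariant under a closed subgroup $K$, possibly trivial, and is summable on $\mathbb G/K$. Averages $\av{\cdot}_F$ are taken on this quotient, for $K$-invariant observables. A weight is \emph{Gaussian} if it equals $e^{-H}$ for a quadratic form $H\ge0$ with rational null space. The letter $X$ denotes a real linear functional.

We write $F\succeq F'$ if, for every $z\in\mathbb G$, the kernel
\begin{equation}
(u,v)\mapsto F(u-v)\,F'(u+v+z)
\end{equation}
is positive semidefinite.

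\begin{lemma}
\label{L1}
(a) The relation $\succeq$ is preserved under products and under composition with a homomorphism. It is also preserved when $F'$ is replaced by a positive superposition of its translates.

(b) If $H\ge H'\ge0$, then $e^{-H}\succeq e^{-H'}$. Moreover $1_{\{0\}}\succeq1$ on $\Z$, and $e^{g\cos}\succeq e^{g\cos}$ on $\R$.

(c) If $F\succeq F'$, then $\av{X^2}_F\le\av{X^2}_{F'}$ and $\av{\cos X}_F\ge\av{\cos X}_{F'}$.
\end{lemma}

\begin{proof}
Part (a) follows from the definition and Schur's product theorem. In part (b) the three kernels are
\[
h(u)h(v)\,e^{2(H-H')(u,v)},\qquad 1_{u=v},\qquad e^{2g\cos(u+z/2)\cos(v+z/2)},
\]
where $h$ is a positive function. All are positive semidefinite.

For (c), first multiply both weights by $e^{-\epsilon|n|^2}$. Write a pair of configurations as $n=u-v$ and $n'=u+v+z$, where $z$ runs over representatives of $\mathbb G/2\mathbb G$. Then
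\begin{align*}
X(n')^2-X(n)^2&=X(2u+z)\,X(2v+z),\\
\cos X(n)-\cos X(n')&=2\sin X(u+z/2)\,\sin X(v+z/2).
\end{align*}
Both expressions have non-negative sums against $F(n)F'(n')$. By Poisson summation, the sum of $e^{-\epsilon|n|^2}$ over a coset of $K$, divided by its sum over $K$, is at most $1$ and tends to $1$ as $\epsilon\to0$. Dominated convergence removes the regulator.
\end{proof}

In particular, adding a term $c\varphi_x^2$ to the action \eqref{lat} lowers all variances. Letting $c\to\infty$ gives the monotonicity in $\Lambda$ used in Sec.~\ref{mic}.

We need two known facts about Gaussian weights. Completing the square and applying Poisson summation gives
\begin{equation}
X^2\le2cH\ \text{ on }\R^{N_1+N_2}\quad\Longrightarrow\quad\av{X^2}\le c .
\label{G1}
\end{equation}
Regev and Stephens-Davidowitz \cite{RSD} proved that, for a centred Gaussian weight on a lattice and linear functionals $X,X'$,
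\[
\av{\cos X}^2\av{\cos X'}^2\le\av{\cos(X+X')}\av{\cos(X-X')} .
\]
All these averages are positive, and real coordinates are covered as limits of fine lattices. Induction on the integer $j$ gives the first inequality below. Applying it to $X/j$ and letting $j\to\infty$ gives the second:
\begin{equation}
\av{\cos jX}\ge\av{\cos X}^{j^2},\qquad \av{\cos X}\ge e^{-\av{X^2}/2}.
\label{G2}
\end{equation}

The next lemma transfers periodicity to a collective variable. Let
\[
\theta_s(x)=\sum_{k\in\Z}e^{-(x-k)^2/2s}\ \propto\ \sum_{j\in\Z}e^{-2\pi^2sj^2}\cos2\pi jx .
\]

\begin{lemma}
\label{L2}
Let $F$ be a Gaussian weight on $\Z^N$, and suppose $X(K)\subset\Z$.

(a) If $\av{\cos2\pi X}_F\ge r>0$, then $F\succeq\theta_s(X)$ provided that
\begin{equation}
\sum_je^{-2\pi^2sj^2}\big(r^{-j^2}-1\big)\le\min_x\sum_je^{-2\pi^2sj^2}\cos2\pi jx .
\label{cond}
\end{equation}
For fixed $r$ this holds when $s$ is large. For fixed $s$ it holds when $r$ is close to $1$.

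(b) If $X$ is integer valued, vanishes on $K$ and has law $P$ under $F$, then $F\succeq P(X)$.

(c) For every $g>0$ there is an $s$ such that $e^{g\cos\varphi}\succeq\theta_s(\varphi/2\pi)$.
\end{lemma}

\begin{proof}
Let $\omega\ge0$ be a bounded function such that $\omega(X)$ is $K$-invariant. Average $\omega(X(n)-X(n'))$ over $n'$ with weight $F$. The result, as a function of $n$, is a positive superposition of translates of $F$. Since $F\succeq F$, Lemma~\ref{L1}(a) shows that $F$ dominates it. The choice $\omega=1_{\{0\}}$ gives (b).

For (a), put $c_j=\av{\cos2\pi jX}_F$ and take
\[
\omega(x)=\sum_jc_j^{-1}e^{-2\pi^2sj^2}\cos2\pi jx .
\]
By Eq.~\eqref{G2}, $r^{j^2}\le c_j\le1$, so Eq.~\eqref{cond} gives $\omega\ge0$. The average is proportional to $\theta_s(X(n))$. As $s\to\infty$ the two sides of Eq.~\eqref{cond} tend to $0$ and $1$. As $r\to1$ the left side tends to $0$, while the right side is positive.

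The same argument proves (c). In that case
\[
c_j=I_j(g)/I_0(g)\ge e^{-g}(g/2)^{|j|}/|j|! ,
\]
so $c_j\ge r^{j^2}$ for all $j$ with $r=e^{-g-1}\min(1,g/2)$.
\end{proof}

\section{Proof of the screening theorem}
\label{proof}

Let $(T^vn)_x=n_{x+v}$ and $\nabla_\mu=T^{e_\mu}-1$. For a cube $Q\subset\Z^d$ define
\[
E_Q(n)=\sum_{|\alpha|=m}\ \sum_{x:\ x,\,x+\alpha\in Q}(\nabla^\alpha n_x)^2 .
\]
Let $\av{\cdot}_{Q,J}$ be the average over $n\in\Z^Q$ with weight $e^{-JE_Q}$. By Newton's interpolation formula, the null space of $E_Q$ consists of the polynomials of degree less than $m$. We call $f$ \emph{neutral} if it annihilates these polynomials.

\begin{proposition}
\label{P}
Let $d\ge3$, $m\ge0$ and $J>0$. There is a finite $\chi_m(J)$ such that
$\av{n(f)^2}_{Q,J}\le\chi_m(J)\|f\|^2$ for every cube $Q$ and every neutral $f$ on $Q$.
\end{proposition}

For $m=0$ this is Eq.~\eqref{G1}. We now fix $m\ge1$ and assume the statement for $m-1$. Constants $C$ depend only on $m$ and $d$.

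\subsection*{Step 1: block averages}

For $O=\sum_vO_vT^v$ put $\|O\|^2=\sum_vO_v^2$. Let $B$ be a cube, and let $B^-$ be $B$ without its upper faces. The form $E_B(n)$ dominates the form of order $m-1$ on $B^-$, evaluated on $\nabla_\mu n$. The map $n\mapsto\nabla_\mu n$ is onto $\Z^{B^-}$. Lemma~\ref{L1} and the induction hypothesis therefore give
\begin{equation}
\av{(O\nabla_\mu n)_y^2}_{B,J}\le\chi_{m-1}(J)\,\|O\|^2 ,
\label{slope}
\end{equation}
whenever $O$ annihilates polynomials of degree less than $m-1$ and $y+\operatorname{supp}O\subset B^-$. Ref.~\cite{CDH} uses a similar passage to the slopes, combined with a flow of finite energy.

Let $L$ be a power of $2$, and define
\[
b_L=L^{-d}\sum_{v\in[0,L)^d}T^v,\qquad \psi=\big[1-(1-b_L)^m\big]n .
\]
The operator in brackets has norm at most $2^mL^{-d/2}$. It fixes polynomials of degree less than $m$, because $1-b_L$ lowers the degree.

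We have $b_{2l}=b_l\prod_\mu\frac12(1+T^{le_\mu})$, and $T^{le_\mu}-1$ equals $\nabla_\mu$ times a sum of $l$ shifts. Telescoping over $\mu$ expresses $b_l-b_{2l}$ as a sum of the $\nabla_\mu$, each multiplied by an operator of norm at most $l^{1-d/2}$. These norms are summable over dyadic $l$ because $d\ge3$. Hence
\[
1-b_L=\sum_\mu h_\mu\nabla_\mu,\qquad\|h_\mu\|\le C,\qquad \operatorname{supp}h_\mu\subset[0,L)^d .
\]
Put $R=2mL$ and $B_y=y+[0,R)^d$. Applying Eq.~\eqref{slope} with $O=(1-b_L)^{m-1}h_\mu$ gives
\begin{equation}
\av{(n_y-\psi_y)^2}_{B_y,J}\le C\chi_{m-1}(J).
\label{Ba}
\end{equation}

Next let $v_1,\dots,v_m$ have non-negative coordinates, and let $B$ be a cube containing $B_y$ and $B_{y+v_1+\dots+v_m}$. Write $T^{v_1}-1$ as a sum of $|v_1|_1$ shifted differences $\nabla_\mu$. The other $m-1$ differences in the product below annihilate polynomials of degree less than $m-1$. So Eq.~\eqref{slope} gives
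\begin{equation}
\Big\langle\Big(\prod_{j=1}^m(T^{v_j}-1)\psi\Big)_y^2\Big\rangle_{B,J}\le C\chi_{m-1}(J)\,|v_1|^2L^{-d}.
\label{Bb}
\end{equation}

\subsection*{Step 2: block averages are pinned near the integers}

For an integer $M$ put $R_*=(mM+1)R$ and $B_y^*=y+[0,R_*)^d$. We claim that for all $J,s>0$ there is an $M$ such that, for all large $L$,
\begin{equation}
e^{-JE_{B^*_y}}\succeq\theta_s(\psi_y).
\label{pin}
\end{equation}

Let $v_i=R(e_1+ie_2)$ for $1\le i\le M$. The cubes $B_{y+jv_i}$ with $1\le j\le m$ are disjoint and lie in $B_y^*$. Hence $JE_{B_y^*}\ge\sum_iH_i$, where
\[
H_i=\frac J{2M}E_{B_y^*}+\frac J2\sum_{j=1}^mE_{B_{y+jv_i}} .
\]
The functional
\[
X_i=\big((1-T^{v_i})^m\psi\big)_y+\sum_{j=1}^m(-1)^j\binom mj(n-\psi)_{y+jv_i}
\]
equals $\psi_y$ modulo integers. By Lemma~\ref{L1} and Eqs.~\eqref{Ba} and \eqref{Bb}, its variance under $e^{-H_i}$ is at most
\[
C\chi_{m-1}(J/2M)\,M^2L^{2-d}+C\chi_{m-1}(J/2).
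\]
For $L$ large, depending on $M$, the first term is below $1$. Eq.~\eqref{G2} then bounds $\av{\cos2\pi\psi_y}$ from below, independently of $M$. By Lemma~\ref{L2}(a), $e^{-H_i}\succeq\theta_{s_0}(\psi_y)$ for some $s_0$ independent of $M$. Multiplying over $i$ gives
\[
e^{-JE_{B_y^*}}\succeq\theta_{s_0}(\psi_y)^M .
\]

Under the weight on the right, $\psi_y$ modulo $1$ is distributed on a finite subgroup of $\R/\Z$, with probabilities proportional to $\theta_{s_0}^M$. For any $\zeta\le1/2$, at least a fraction $\zeta$ of the subgroup lies within distance $\zeta$ of $0$. Moreover $\theta_{s_0}$ has a strict maximum at $0$. The distribution therefore concentrates at $0$ as $M\to\infty$, uniformly in the subgroup.

By Lemma~\ref{L1}(c), we can thus make $\av{\cos2\pi\psi_y}_{B_y^*,J}$ as close to $1$ as we wish. A second use of Lemma~\ref{L2}(a) proves Eq.~\eqref{pin}.

\subsection*{Step 3: comparison with a low-temperature model}

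Since $J$ is arbitrary, it suffices to bound $\av{n(f)^2}_{Q,2J}$. Put the lowest corner of $Q$ at the origin, and let $Y$ be the set of $y\in R_*\Z^d$ with $B_y^*\subset Q$. Assume for now that $Y$ has at least $m+1$ points per side. By Eq.~\eqref{pin},
\[
e^{-2JE_Q}\succeq e^{-JE_Q}\prod_{y\in Y}\theta_s(\psi_y).
\]
The right side is the marginal of the Gaussian weight
\[
W(n,k)=\exp\Big[-JE_Q(n)-\sum_{y\in Y}\frac{(\psi_y-k_y)^2}{2s}\Big],\qquad k\in\Z^Y .
\]

Let $a=(\alpha,y)$ index the $m$-th differences on the coarse cube $Y$, and let $\tau_a$ be the corresponding difference of $k$. Choose a cube $Q_a\subset Q$, made of $(m+1)^d$ tiles $B^*$, that contains the tiles entering $\tau_a$. Each tile lies in at most $N=N(m,d)$ of the cubes $Q_a$. Hence $-\ln W\ge\sum_aH_a$, where
\[
H_a=\frac1N\Big[JE_{Q_a}+\sum_{y:\ B_y^*\subset Q_a}\frac{(\psi_y-k_y)^2}{2s}\Big].
\]
Write $k=\psi+(k-\psi)$. By Lemma~\ref{L1} and Eqs.~\eqref{Bb} and \eqref{G1}, the variance of $\tau_a$ under $e^{-H_a}$ is at most
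\[
C\chi_{m-1}(J/N)\,M^2L^{2-d}+Cs .
\]
Given $\varepsilon>0$, we choose first $s$, then $M$ and then $L$, so that Eq.~\eqref{pin} holds and this variance is at most $\varepsilon$. None of these choices depends on $Q$. Lemma~\ref{L2}(b) now gives
\begin{equation}
W\succeq\prod_aP_a(\tau_a),
\label{low}
\end{equation}
where each $P_a$ is an even probability distribution on $\Z$ with variance at most $\varepsilon$.

\subsection*{Step 4: contour estimate}

We show that, for $\varepsilon$ small depending only on $m$ and $d$, the right side of Eq.~\eqref{low} satisfies
\begin{equation}
\av{k(h)^2}\le C\|h\|^2\quad\text{for every neutral }h\text{ on }Y .
\label{pei}
\end{equation}
Rescale $Y$ to unit spacing. Call two indices adjacent if their base points $y$ are within distance $1$ in the maximum norm. Split the set $\{a:\tau_a\ne0\}$ into connected clusters $\gamma$, and let $|\gamma|$ be the number of indices in $\gamma$.

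An integer family $\tau$ consists of the $m$-th differences of an integer function if and only if
\[
\nabla_\mu\tau_{\alpha'+e_\nu}=\nabla_\nu\tau_{\alpha'+e_\mu}\qquad(|\alpha'|=m-1),
\]
wherever these expressions are defined. Sufficiency follows by integrating $m$ times on boxes. Each relation involves only mutually adjacent indices. The restriction of $\tau$ to a cluster therefore comes from an integer function $k^\gamma$, and $k(h)=\sum_\gamma k^\gamma(h)$.

Reversing the sign of one cluster preserves the weight, so the cross terms in $\av{k(h)^2}$ vanish. Deleting a cluster gives an allowed configuration. Hence a given cluster with given values has probability at most $\prod_{a\in\gamma}P_a(\tau_a)/P_a(0)$.

The base points of $\gamma$ lie in a cube $D$ of side $|\gamma|$. Suppose first that the side of $Y$ exceeds $|\gamma|+m$. Each difference of $k^\gamma$ of order less than $m$ is defined on a box, and the complement of $D$ in that box is connected. The differences of order $m-1$ are therefore constant off $D$. Subtracting a polynomial makes them vanish there. Repeating this at each lower order, we may take $k^\gamma=0$ off $D$.

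If instead the side of $Y$ is at most $|\gamma|+m$, we subtract the Newton polynomial of degree $m-1$ at a corner of $Y$. In both cases $k^\gamma$ is supported within distance $|\gamma|+m$ of $\gamma$, and $m$ summations give $|k^\gamma|\le C|\gamma|^m\max_{a\in\gamma}|\tau_a|$. Thus
\[
k^\gamma(h)^2\le C|\gamma|^{2m+d}\prod_{a\in\gamma}\tau_a^2\sum_{y:\ \operatorname{dist}(y,\gamma)\le|\gamma|+m}h_y^2 .
\]
For $\varepsilon\le1/2$ we have $\sum_{\tau\ne0}\tau^2P_a(\tau)/P_a(0)\le2\varepsilon$. At most $j^dC^j$ clusters of size $j$ lie within distance $j+m$ of a given point. Therefore
\[
\av{k(h)^2}\le C\|h\|^2\sum_{j\ge1}j^{2m+2d}(2C\varepsilon)^j ,
\]
which proves Eq.~\eqref{pei}. By Eq.~\eqref{low}, the same bound holds under $W$.

\subsection*{Step 5: return to the original lattice}

In this step, constants $C'$ may also depend on $J,s,M$ and $L$, but not on $Q$. For each $x\in Q$ choose a cube of $m^d$ points of $Y$ within distance $CR_*$ of $x$. Let $(I\psi)_x$ be the value at $x$ of the Lagrange interpolant of $\psi$ on these points. The map $I$ is exact on polynomials of degree less than $m$.

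For neutral $f$, the function $h=I^{\mathsf T}f$ is thus neutral on $Y$, and $\|h\|\le C'\|f\|$. Decompose
\[
n(f)=(n-I\psi)(f)+(\psi-k)(h)+k(h).
\]
Each $n_x-(I\psi)_x$ is a neutral functional supported in a cube of side at most $CR_*$. By Newton's formula it is a combination, with bounded coefficients, of the $m$-th differences of $n$ in that cube. The square of the first term is therefore at most $C'\|f\|^2E_Q$.

Eq.~\eqref{G1} bounds the variances of the first two terms under $W$ by $C'\|f\|^2$, and Step 4 bounds the third. Finally, if $Q$ has side less than $(m+1)R_*$, then $n(f)^2\le C'\|f\|^2E_Q$ directly, and Eq.~\eqref{G1} applies. This proves Proposition~\ref{P}. \qed

\subsection*{Proof of Theorem \ref{main}}

We may assume that $f$ is supported in $\Lambda$. By Lemmas~\ref{L1} and \ref{L2}(c), it suffices to prove Eq.~\eqref{bound} with $e^{g\cos\varphi_x}$ replaced by $\theta_s(\varphi_x/2\pi)$. The resulting weight is the marginal of the Gaussian weight with
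\[
H(\varphi,n)=\tfrac12(\varphi,A\varphi)+\frac1{2s}\Big\|\frac\varphi{2\pi}-n\Big\|^2,\qquad n\in\Z^\Lambda .
\]
By Eq.~\eqref{G2}, only the variance bound needs proof. By Eq.~\eqref{G1}, the variance of $(\varphi/2\pi-n)(f)$ is at most $s\|f\|^2$.

Extend $n$ by zero outside $\Lambda$. We have $(\varphi,A\varphi)\ge wE_{\Z^d}(\varphi)$, and $E_{\Z^d}$ is a bounded form. Hence $H\ge JE_{\Z^d}(n)$ for some $J=J(d,m,w,s)>0$.

Choose $v$ so that the translates $\Lambda+jv$ with $0\le j\le m$ are disjoint, and let $Q$ be a cube containing them. Define
\[
\tilde f_x=\sum_{j=0}^m(-1)^j\binom mjf_{x-jv}.
\]
This function is neutral, has $\|\tilde f\|\le2^m\|f\|$, and satisfies $n(\tilde f)=n(f)$. Lemma~\ref{L1} allows us to lower $H$ to $JE_Q$ and to remove the constraint $n=0$ on $Q\setminus\Lambda$. Hence
\[
\av{n(f)^2}\le\av{n(\tilde f)^2}_{Q,J}\le4^m\chi_m(J)\|f\|^2 .
\]
The theorem follows with $\chi=8\pi^2\big(s+4^m\chi_m(J)\big)$. For $\varphi\in(2\pi\Z)^\Lambda$, the argument with $\tilde f$ applies directly to $n=\varphi/2\pi$. \qed

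\section{Derivation of the flow equations}
\label{flow}

We use the operator product expansion with a hard-core cutoff \cite{Car}. The term $\frac w2(\Delta\varphi)^2$ is treated exactly. The remaining part $V$ of the Lagrangian \eqref{act} is normal ordered, with
\[
\av{e^{i\varphi(r)}e^{-i\varphi(0)}}=(a/r)^\kappa .
\]
Raising $a$ to $ae^{d\ell}$ rescales each coupling according to its dimension, and adds to the action
\begin{equation}
dS=-\pi^2a^4\,d\ell\int d^4x\ \overline{V(x+r/2)\,V(x-r/2)},\qquad|r|=a .
\label{ope}
\end{equation}
The bar is the average over the direction of $r$. If $c$ is the cosine of the angle between $r$ and a fixed vector, then $\overline{c^2}=1/4$ and $\overline{c^4}=1/8$.

\paragraph{Two cosines} The neutral part of the product is
\[
\tfrac12g^2\cos\big[\varphi(x+r/2)-\varphi(x-r/2)\big].
\]
The argument of the cosine is $r\cdot\partial\varphi+\frac1{24}(r\cdot\partial)^3\varphi+\dots$. Up to total derivatives and irrelevant terms, the angular average is
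\[
\tfrac12g^2\Big\{1-\frac{a^2}8(\partial\varphi)^2+\frac{a^4}{192}\big[(\Delta\varphi)^2+(\partial\varphi)^4\big]\Big\}.
\]
Eq.~\eqref{ope} gives the contributions
\begin{equation}
\partial_\ell Z=\frac{\pi^2g^2a^6}8,\qquad
\partial_\ell w=-\frac{\pi^2g^2a^8}{192},\qquad
\partial_\ell\lambda=-\frac{\pi^2g^2a^8}{384}.
\label{gg}
\end{equation}

\paragraph{Two quartic vertices} The contraction of two gradients is $\kappa I_{\mu\nu}/r^2$, where $I_{\mu\nu}=\delta_{\mu\nu}-2r_\mu r_\nu/r^2$ is an orthogonal matrix. Let $u$ and $v$ be the gradients at the two points. The term with $j$ contractions is
\[
\frac1{j!}\Big(\frac\kappa{r^2}\Big)^j(\partial_u\cdot I\partial_v)^j\,(u^2)^2(v^2)^2 .
\]
For $j=1$ it is irrelevant, and for $j=4$ it is a constant. For $j=2$ and $j=3$ it equals, respectively,
\[
\frac{\kappa^2}{r^4}\big[64\,u^2v^2+32\,(u\cdot Iv)^2\big]
\qquad\text{and}\qquad
\frac{192\,\kappa^3}{r^6}\,u\cdot Iv .
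\]
Since $\overline{(1-2c^2)^2}=1/2$, the first averages to $80\kappa^2r^{-4}(\partial\varphi)^4$ at leading order. This contributes
\begin{equation}
\partial_\ell\lambda=-80\pi^2\kappa^2\lambda^2=-\frac{5\lambda^2}{4\pi^2w^2}.
\label{ll}
\end{equation}
In momentum space, the second is proportional to
\[
p^2\,\overline{(1-2c^2)\cos(prc)} .
\]
Its $p^2$ term renormalizes $Z$. Its $p^4$ term vanishes, because $\overline{c^2}=2\,\overline{c^4}$. There is thus no $\lambda^2$ term in the flow of $w$. Eq.~\eqref{ll} and this cancellation are known properties of the theory with $g=0$ \cite{SSVZ,Hol}.

\paragraph{A quartic vertex and an exponential} Contracting $\partial_\mu\varphi(r)$ with $e^{iq\varphi(0)}$ gives the factor $-iq\kappa r_\mu/r^2$. Hence
\[
(\partial\varphi)^4(r)\,e^{iq\varphi(0)}=q^4\kappa^4r^{-4}\,e^{iq\varphi(0)}+\dots .
\]
The cross term occurs twice in Eq.~\eqref{ope}, so
\begin{equation}
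\Delta_q=\tfrac12\kappa q^2+2\pi^2\kappa^4q^4\lambda,\qquad
\partial_\ell(ga^4)=(4-\Delta_1)\,ga^4 .
\label{lg}
\end{equation}

\paragraph{Result} The flow of $Za^2$ is $2Za^2$ plus quadratic terms. On the tuned surface, $Za^2$ is therefore of second order in $\lambda$ and $ga^4$. It feeds back into the other equations only at third order, as do the irrelevant couplings.

We now use $\partial_\ell\delta=-4\pi^2\kappa^2\partial_\ell w$ and the definitions \eqref{var}. Eqs.~\eqref{gg} and \eqref{ll} become
\[
\partial_\ell\delta=\frac{\kappa^2}{64}\,\tg^2,\qquad
\partial_\ell\tl=-\frac{40}{\kappa^2}\,\tl^2-\frac{\kappa^4}{256}\,\tg^2 .
\]
At $\tg=0$ the second equation gives $\tl\simeq\kappa^2/(40\ell)$, as used in Eq.~\eqref{corr}. At $\kappa=8$ these two equations and Eq.~\eqref{lg} give Eqs.~\eqref{f1}--\eqref{dim}.

The sum in Eq.~\eqref{mono} can be checked directly in the gas. Consider a dipole of size $a$ centred at distance $r$ from a unit charge, with its ends at distances $r_\pm$. Averaged over the two signs, its Boltzmann factor is $\cosh[2\Delta_1\ln(r_+/r_-)]$. The angular average contains the term $(a/r)^4(\Delta_1^4-\Delta_1^2)/12$, which equals $20(a/r)^4$ at $\Delta_1=4$. Such dipoles have fugacity $\frac12\pi^2g^2a^4d\ell$ per unit volume. Integrating over their position gives
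\[
\partial_\ell\Delta_1=-20\pi^4g^2a^8=-15\,\tg^2 ,
\]
in agreement with Eq.~\eqref{mono}.

\end{document}
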